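# The farthest-segment Voronoi diagram in linear time: one function per face

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khramtcova and Papadopoulou showed that the farthest-segment Voronoi diagram can be built from its Gaussian map in expected linear time. We give a short proof. Each face gets one convex function, defined on the whole plane. Chew's algorithm for convex polygons then applies unchanged, and no general position is needed. As a by-product we obtain a deterministic linear-time algorithm, which they left open.

## 1. Introduction

Let $S$ be a finite set of segments in the Euclidean plane, any two of which have at most one common point. They may cross, touch or share endpoints. Let $h$ be the complexity of their farthest Voronoi diagram $\mathrm{FVD}(S)$. The *Gaussian map* $\mathrm{Gmap}(S)$ is the cyclic sequence of its faces at infinity.

**Theorem 1** (Khramtcova and Papadopoulou [KP]). *Given $\mathrm{Gmap}(S)$, one can compute $\mathrm{FVD}(S)$ in expected $O(h)$ time.*

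**Previous work.** For point sites, linear time is due to Aggarwal, Guibas, Saxe and Shor [AGSS], and Chew [C] gave a very simple randomized algorithm. For $n$ segments, the structure of the diagram and $O(n\log n)$ algorithms are in [ADK, PD]. The obstacle to linear time is that one segment can own many faces.

The proof in [KP] treats each face as a site whose distance function is $-\infty$ outside an "attainable region". It needs artificial bisectors, case analyses for deletion and insertion, and a proof that the intermediate diagrams are "proper". An insertion can split a face, so these diagrams contain auxiliary faces and depend on the insertion order.

Junginger and Papadopoulou [JP] proved the analogous theorem for abstract Voronoi diagrams in general position, using "Voronoi-like diagrams". These also have auxiliary faces and depend on the order, and the time analysis requires a special grouping of permutations. Papadopoulou [P] recast that framework, relying on [JP] for the insertion step. A deterministic linear-time algorithm is listed as open in [KP, JMP].

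**What is new.** We use different distance functions, given by (1) below. They satisfy a four-term sign rule (Lemma 2), which yields both the correctness and the running time of Chew's algorithm. Every intermediate structure is just a triangulation of a convex polygon whose corners are the faces inserted so far. No face is split and no curve is traced.

Sections 2–4 are the complete proof of Theorem 1. They use only the standard description of the input and the Knaster–Kuratowski–Mazurkiewicz lemma. Section 5 is not needed for Theorem 1. It proves a stronger result, which to my knowledge is new.

**Theorem 2.** *Given $\mathrm{Gmap}(S)$, one can compute $\mathrm{FVD}(S)$ in deterministic $O(h)$ time.*

**Borrowed ideas.** Treating faces as sites comes from [KP]. The function $g$ below is the envelope of [ADK, PD], written with support functions. For geodesic diagrams of points, Oh, Barba and Ahn [OBA] extended truncated distance functions continuously so that a known linear-time algorithm would apply. Formula (1) is an extension of the same kind. The algorithm and its backwards analysis are Chew's.

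## 2. The input

The region of $s\in S$ consists of the points farther from $s$ than from every other segment. Its connected components are *faces*. Two segments with a common endpoint $q$ are equidistant on a wedge with apex $q$. As in [ADK, KP], this wedge is divided along the angular bisector. We use only that the tie at a point $x$ is decided by the direction of $x-q$.

The following standard description [ADK, PD] defines the Gaussian map. The closed faces $\Phi_1,\dots,\Phi_m$ cover the plane and are unbounded. We assume $m\ge2$, since otherwise there is nothing to compute. The face boundaries form a plane tree with $m$ unbounded ends, which are rays separating consecutive faces. The directions of these rays are the *breakpoints*. They cut the unit circle into closed arcs $A_1,\dots,A_m$ of positive length, and $A_i$ is the set of directions of the rays contained in $\Phi_i$.

The input is the cyclic list of pairs $(A_i,s_i)$, where $s_i$ is the segment that owns $\Phi_i$. Note that $m\le h$. We use the usual real RAM, in which algebraic problems of constant size take constant time.

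For a unit vector $u$, put
$$\sigma_s(u)=\max_{q\in s}u\cdot q,\qquad g(u)=\min_{s\in S}\sigma_s(u),\qquad \ell_u(x)=u\cdot x-g(u).$$
As $t\to\infty$, we have $d(x+tu,s)-t\to u\cdot x-\sigma_s(u)$. So a segment that is farthest along a ray of direction $u$ attains the minimum $g(u)$. This gives two facts.

* **(G1)** On $A_i$ we have $g=\sigma_{s_i}$.
* **(G2)** At a breakpoint $w$, two different segments attain $g(w)$.

Draw the indices $1,\dots,m$ in order as the corners of a convex polygon. Two chords *cross* if their four endpoints are distinct and alternate around the polygon.

## 3. One function per face

Define
$$f_i(x)=\max_{u\in A_i}\ell_u(x)\qquad(x\in\mathbb R^2).\tag{1}$$

This function is convex and has constant description size. Indeed, cut $A_i$ at the normals of $s_i$. By (G1), on each of the at most three subarcs we have $\ell_u(x)=u\cdot(x-q)$ for a fixed endpoint $q$ of $s_i$. The maximum over a subarc is $|x-q|$ if $x-q$ points into it, and otherwise is attained at one of its ends.

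The first lemma deals with the fact that neighbouring arcs touch.

**Lemma 1.** *If $u\mapsto\ell_u(x)$ and $u\mapsto\ell_u(y)$ both have a local maximum at a breakpoint $w$, then $x-y$ is a multiple of $w$.*

*Proof.* Let $x'$ be the orthogonal projection of $x$ onto the line $L=\{p:w\cdot p=g(w)\}$. We claim that $x'$ lies on every segment $s$ with $\sigma_s(w)=g(w)$.

Otherwise there is a unit vector $e\perp w$ with $e\cdot(x-q)>0$ for all $q\in s\cap L$. Let $u=w\cos\theta+e\sin\theta$ with $\theta>0$ small. Each endpoint $q$ of $s$ satisfies $u\cdot(x-q)>\ell_w(x)$. For $q\notin L$ this holds already at $\theta=0$. For $q\in L$ there is equality at $\theta=0$ and the derivative is positive. Hence $\ell_u(x)\ge u\cdot x-\sigma_s(u)>\ell_w(x)$, contradicting local maximality.

By (G2), the projections of $x$ and $y$ both lie in the intersection of the same two segments. So they coincide. ∎

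**Lemma 2 (sign rule).** *Let $x,y\in\mathbb R^2$ and $\lambda\in\mathbb R$, and put $\delta_i=f_i(x)-f_i(y)-\lambda$. If the chords $ac$ and $bd$ cross, then it is impossible that*
$$\delta_a>0,\qquad\delta_c\ge0,\qquad\delta_b\le0,\qquad\delta_d\le0 .$$

*Proof.* Suppose these inequalities hold. Consider the affine function $D(u)=u\cdot(x-y)-\lambda$, which on the unit circle equals $\ell_u(x)-\ell_u(y)-\lambda$. For $i=a,c$, let $u_i\in A_i$ attain $f_i(x)$. For $i=b,d$, let $u_i\in A_i$ attain $f_i(y)$. Then
$$D(u_a)\ge\delta_a>0,\quad D(u_c)\ge\delta_c\ge0,\quad D(u_b)\le\delta_b\le0,\quad D(u_d)\le\delta_d\le0 .$$
If the four points are distinct, the chords $u_au_c$ and $u_bu_d$ of the circle cross. At the crossing point $D$ is both positive and nonpositive, which is absurd.

Since $A_a\cap A_c=A_b\cap A_d=\emptyset$ and $D(u_a)>0$, the only possible coincidences are $u_c=u_b$ and $u_c=u_d$. By symmetry, let $u_c=u_b=w$, a breakpoint. Then $\delta_b=D(w)=\delta_c=0$, so $w$ attains both $f_b$ and $f_c$ at both $x$ and $y$. As $A_b\cup A_c$ is a neighbourhood of $w$, Lemma 1 gives $x-y=\tau w$ for some $\tau$. Thus $D(u)=\tau(u\cdot w-1)$, which has the same sign at all unit vectors $u\ne w$. This contradicts $D(u_a)>0\ge D(u_d)$. ∎

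**Lemma 3.** *For distinct $a,b,c$ there is a point at which $f_a=f_b=f_c$.*

*Proof.* We use the lemma of Knaster, Kuratowski and Mazurkiewicz [KKM]. Suppose closed sets $K_a,K_b,K_c$ cover a triangle $abc$, each corner $i$ lies in $K_i$, and each side $ij$ lies in $K_i\cup K_j$. Then the three sets have a common point.

Let $K_i$ be the set where $f_i=\max(f_a,f_b,f_c)$. Choose $u_i$ in the interior of $A_i$. View the disk of radius $R$ about the origin as a topological triangle with corners $Ru_a,Ru_b,Ru_c$.

Let $Ru$ lie on the side $ab$, and let $w\in A_c$. Any path along the unit circle from $u$ to $w$ meets $u_a$ or $u_b$ first. So $\max(u\cdot u_a,u\cdot u_b)>u\cdot w$, with a uniform gap by compactness. Since $g$ is bounded, the side $ab$ misses $K_c$ when $R$ is large. The same holds for the other two sides, so the hypotheses above are met. ∎

**Lemma 4.** *The face $\Phi_i$ equals $C_i:=\{x: f_i(x)\ge f_j(x)\text{ for all }j\}$.*

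*Proof.* Let $x\notin s_i$ lie in the open face. Let $q$ be the point of $s_i$ nearest to $x$, and let $u$ be the direction of $x-q$. Along the ray from $x$ in direction $u$, the distance to $s_i$ grows at unit rate, no other distance grows faster, and the direction from $q$ is constant. So the ray stays in the face, and $u\in A_i$.

By (G1), $\ell_u(x)=u\cdot(x-q)=d(x,s_i)$. On the other hand, $u'\cdot x-\sigma_s(u')\le d(x,s)\le d(x,s_i)$ for all unit vectors $u'$ and all $s\in S$. Hence $x\in C_i$. Taking closures gives $\Phi_i\subseteq C_i$.

Conversely, let $y\in C_i$, and let $w\in A_i$ attain $f_i(y)$. Write $A_i=\{u:u\cdot z\ge\gamma\}$, where $z$ is the midpoint of $A_i$ and $|\gamma|<1$. For $x=y+tz$ with $t>0$, and for $j\ne i$,
$$f_j(x)\le f_j(y)+t\gamma\le f_i(y)+t\gamma\le\ell_w(x)\le f_i(x).$$
If $x\in C_j$, equality holds throughout. Then $w\cdot z=\gamma$, so $w$ is a breakpoint, and $w$ maximizes both $\ell_u(x)$ and $\ell_u(y)$ over the whole circle. Lemma 1 gives $z=\pm w$, contradicting $|\gamma|<1$. So $x$ lies in no $\Phi_j$ with $j\neq i$, and hence lies in $\Phi_i$. Letting $t\to0$ gives $y\in\Phi_i$. ∎

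## 4. Proof of Theorem 1

If $m=2$, the diagram is the curve $f_1=f_2$, by Lemma 4. Let $m\ge3$.

For each triangle $t=abc$ of indices, fix a point $v_t$ as in Lemma 3. It can be computed in constant time when needed. Put
$$e_t(i)=f_i(v_t)-f_a(v_t),$$
so that $e_t$ vanishes at the corners of $t$. Lemma 2, with $x=v_t$ and $y=v_{t'}$, says:

> **(∗)** If $ac$ and $bd$ cross, then $e_t-e_{t'}$ cannot be positive at $a$, nonnegative at $c$, and nonpositive at both $b$ and $d$.

Say that $i$ *kills* $t$ if $e_t(i)>0$. This replaces the in-circle test. Identify a set $I$ of at least three indices with the convex polygon it spans. A triangle with corners in $I$ is *good for $I$* if no index in $I$ kills it. A triangulation of $I$ is *good* if all its triangles are good for $I$.

### Insertion

Let $T$ be a good triangulation of $I$, let $i\notin I$, and put $I'=I\cup\{i\}$. To insert $i$, call $\mathrm{Join}(j,k)$, where $j,k$ are the two neighbours of $i$ on the polygon $I'$. The *far side* of a chord is the side not containing $i$.

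> $\mathrm{Join}(j,k)$: If $T$ has a triangle $jkl$ on the far side of $jk$ and $i$ kills it, delete it and call $\mathrm{Join}(j,l)$ and $\mathrm{Join}(l,k)$. Otherwise create the triangle $ijk$.

This replaces the deleted triangles by a fan around $i$, so the result is a triangulation of $I'$.

**Lemma 5.** *The result is good. The number of deleted triangles is at most the degree of $i$ in any good triangulation of $I'$.*

*Proof.* We first observe:

> **(†)** If $i$ kills $t\in T$ and $l$ is a corner of $t$, then $il$ crosses no side $jk$ of a triangle $t'$ that is good for $I'$.

Otherwise $e_t-e_{t'}$ would be positive at $i$, nonnegative at $l$, and nonpositive at $j$ and $k$, contrary to (∗).

*New triangles are good.* Suppose that $d\in I$ kills a new triangle $t=ijk$. Let $t'\in T$ be the triangle adjacent to $jk$ on the same side as $d$. Then $e_t-e_{t'}$ is positive at $d$, zero at $j$ and $k$, and equal to $-e_{t'}(i)$ at $i$.

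* If $d$ is on the far side of $jk$, then $t'$ was tested and not killed, so $-e_{t'}(i)\ge0$. The chords $di$ and $jk$ violate (∗).
* Otherwise $t'$ is the triangle whose deletion caused the call $\mathrm{Join}(j,k)$, so $-e_{t'}(i)<0$. Name $j,k$ so that the order around the polygon is $j,d,i,k$. The chords $dk$ and $ji$ violate (∗).

*Surviving triangles are good.* A surviving triangle lies on the far side of $jk$ for some new triangle $ijk$. So it has a corner $l$ such that $il$ crosses $jk$. By (†), $i$ does not kill it.

*The count.* Each deletion has its own apex $l$. By (†), the chord $il$ crosses no edge of any good triangulation of $I'$. So it is an edge of every such triangulation. ∎

### Running time

Choose a uniformly random order $\pi_1,\dots,\pi_m$ of the indices, and let $I_r=\{\pi_1,\dots,\pi_r\}$. Remove $\pi_m,\dots,\pi_4$ in turn from the cyclic list of indices, recording the two neighbours of each when it is removed. Start with the triangle $I_3$, which is good, and insert $\pi_4,\dots,\pi_m$. Each polygon side keeps a pointer to its triangle. With the recorded neighbours, an insertion costs $O(1)$ plus $O(1)$ per deleted triangle.

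For the analysis, fix one good triangulation $T^*(I)$ of every set $I$. One exists by Lemma 5 and induction. Step $r$ deletes at most as many triangles as the degree of $\pi_r$ in $T^*(I_r)$. Given the set $I_r$, the index $\pi_r$ is uniform in it, and $T^*(I_r)$ has $2r-3$ edges. So the expected degree is less than 4. We obtain a good triangulation $T$ of $\{1,\dots,m\}$ in expected $O(m)$ time.

### Reading off the diagram

The planar dual of the tree $\mathrm{FVD}(S)$ is a subdivision of our polygon by diagonals. It has one cell for each Voronoi vertex, and the corners of this cell are the faces around that vertex.

For $t=abc\in T$, Lemma 4 gives $v_t\in\Phi_a\cap\Phi_b\cap\Phi_c$. So $v_t$ is a Voronoi vertex and $t$ lies in its cell. Hence $T$ refines the dual, and we get the dual itself by erasing each diagonal whose two triangles have the same point $v_t$. This gives all vertices and incidences.

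Finally, the Voronoi edge dual to $jk$ is
$$\Phi_j\cap\Phi_k=\{x: f_j(x)=f_k(x)\ge f_l(x)\text{ for the one or two triangles }jkl\in T\},$$
so it is computed in constant time. The inclusion $\subseteq$ follows from Lemma 4. For the converse, suppose $x$ lies in the right-hand set but $f_d(x)>f_j(x)$ for some $d$. Let $t=jkl\in T$ be on the same side of $jk$ as $d$, with $j,k$ named so that the order is $j,d,l,k$. Take $y=v_t$ and $\lambda=f_j(x)-f_j(y)$. Then $\delta_d>0$, $\delta_k=\delta_j=0$ and $\delta_l\le0$, contradicting Lemma 2.

This takes $O(m)$ time in total, and Theorem 1 is proved. ∎

*Remark on other metrics.* The proofs in [KP] are Euclidean, with a remark that the technique extends to $L_p$. Ours extends to $1<p<\infty$, given constant-time primitives. Let $u$ range over the dual unit circle and represent the direction of the primal unit vector $\hat u$ with $u\cdot\hat u=1$. In Lemma 1, project along $\hat w$ and conclude that $x-y$ is a multiple of $\hat w$. In Lemma 4, take $z$ normal to the chord of $A_i$. We make no claim for $p=1,\infty$.

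## 5. Proof of Theorem 2

It suffices to find a good triangulation deterministically. We follow the scheme of [AGSS], with a merge in the style of Guibas and Stolfi [GS].

### Removing ties

By Lemma 2, the value $e_t(i)$ does not depend on the choice of $v_t$. Replace each $f_i$ by $f_i+\varepsilon_i$, where $1\gg\varepsilon_1\gg\dots\gg\varepsilon_m>0$, as in [EM]. Lemma 2 is unaffected, and Lemma 3 holds with a radius $R$ independent of the perturbation. So Lemma 5 still holds.

Given $\varepsilon_a,\varepsilon_b,\varepsilon_c$, only one value of $\varepsilon_d$ lets the four functions agree at a point. Hence $e_t$ now vanishes only at the corners of $t$. The perturbation can be kept symbolic: a kill test is a constant-size semialgebraic condition on four of the $\varepsilon_i$, decided in constant time from the dominant terms of its polynomials.

Since the points $v_t$ can be taken in a fixed disk, they have limit points as the perturbation tends to zero. So a good triangulation for the perturbed functions is good for the original ones.

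**Lemma 6.** *Each $I$ now has a unique good triangulation $T(I)$. If $J\subseteq I$ and $|J|\ge3$, every edge of $T(I)$ with both ends in $J$ is an edge of $T(J)$.*

*Proof.* Take any good triangulations of $I$ and $J$. Suppose a side $ac$ of a triangle $t$ of the first, with $a,c\in J$, crosses a side $bd$ of a triangle $t'$ of the second. One of $a,c$, say $a$, is not a corner of $t'$, so $e_{t'}(a)<0$. Then $e_t-e_{t'}$ violates (∗). This proves the second claim, and the case $J=I$ gives uniqueness. ∎

### Merging

**Lemma 7.** *If $I$ is the disjoint union of $X$ and $Y$, then $T(I)$ can be computed from $T(X)$, $T(Y)$ and the cyclic order of $I$ in $O(|I|)$ time.*

*Proof.* Call an edge or triangle *mixed* if it has corners in both $X$ and $Y$. A mixed triangle has exactly two mixed sides. So the mixed triangles of $T(I)$ form strips that start and end at mixed sides of the polygon $I$. We walk along each strip. Let $jk$ be the current mixed edge, with $j\in X$, and let $jkl$ be the unknown triangle ahead.

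We keep a pointer into the angularly ordered list of edges of $T(X)$ at $j$. It turns about $j$ in the same sense as the current edge. When the walk reaches $j$, the pointer is placed just after the edge of $T(X)$ that led to $j$, or at the start of the list if the strip starts there. At each step we move it as follows.

1. Advance past the edges that are not ahead of $jk$.
2. While the pointer is at an edge $jl_1$ with a successor $jl_2$, and $jl_1\notin T(\{j,k,l_1,l_2\})$, advance.

No edge passed is in $T(I)$. Those in step 1 cut through the triangle just found, and those in step 2 are excluded by Lemma 6.

*If $l\in X$, the pointer stops at $jl$.* This edge is in the list by Lemma 6, and it is never passed. Suppose that in step 2 the pointer is at an earlier edge $jl_1$. Then the order around the polygon is $j,l,l_2,l_1,k$, possibly with $l=l_2$. Let $J$ be the set of these indices.

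We claim that $kl_2\in T(J)$. By Lemma 6, $kl\in T(J)$, which settles the case $l=l_2$. Otherwise the second diagonal of the pentagon $J$ is $kl_2$ or $ll_1$. The latter is impossible, since by Lemma 6 the triangulation $T(\{j,l,l_2,l_1\})$ would contain the crossing edges $ll_1$ and $jl_2$. This proves the claim. So $T(\{j,k,l_1,l_2\})$ contains $kl_2$ rather than $jl_1$, and the pointer advances.

A symmetric pointer at $k$ stops at $kl$ if $l\in Y$. This leaves at most two candidates for $l$. By Lemma 6, the good triangulation of $j$, $k$ and the candidates identifies $l$.

Pointers start only at the end of a list or next to an edge of $T(I)$, and each such position is used $O(1)$ times. They never pass an edge of $T(I)$. So each edge is passed $O(1)$ times, and the walks take linear time.

By Lemma 6, each region left between the strips is triangulated as in $T(X)$ or $T(Y)$. We copy it by a graph search from a bounding edge found during the walks. ∎

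### The recursion

Let $N=|I|$. If $N$ is below a suitable constant, use repeated insertion. Otherwise proceed in four steps.

**Step 1: colour.** Cut $I$ into blocks of seven consecutive indices, with at most six left over. For each block $J$, the graph $T(J)$ is 3-colourable, so it has three pairwise nonadjacent indices. Colour these three red. Let $B$ be the set of all indices that are not red, and compute $T(B)$ recursively.

The *zone* of a red index $r$ is the set of triangles of $T(B)$ that it kills. By Lemma 5, these are the triangles that inserting $r$ would delete. So a nonempty zone is connected and contains the triangle at the side of $B$ facing $r$.

Two red indices $r,r'$ of one block $J$ have disjoint zones. Indeed, $rr'$ crosses the side $jk$ of some triangle $t'=rjk$ of $T(J)$, and $j,k\in B$ because they are adjacent to $r$. If both $r$ and $r'$ killed $t\in T(B)$, then $e_t-e_{t'}$ would violate (∗).

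**Step 2: select.** The dual tree of $T(B)$ has maximum degree three. Cut it greedily, from the leaves up, into connected pieces of 40 to 120 triangles. The pieces form a tree, so at least half of them have at most two neighbours. By 2-colouring that tree, select at least half of those so that no two selected pieces are adjacent. Since $|B|\ge4N/7$, we have selected $\Omega(N)$ pieces.

A selected piece has at least 42 sides, of which at most two are diagonals of $B$. So it contains 20 consecutive sides of $B$. At least 19 consecutive indices of $I$ lie strictly between the ends of this chain, and they include a whole block. The three zones of that block are disjoint, so at most two of them leave the piece. In constant time, choose a red index of the block whose zone lies inside the piece.

**Step 3: insert.** Insert the chosen indices into $T(B)$, one per selected piece. Each insertion changes only its own piece. Outside that piece it examines only triangles of adjacent pieces, which are unselected and hence unchanged. So each insertion takes constant time.

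**Step 4: merge.** Compute $T(Y)$ recursively for the set $Y$ of remaining red indices. Merge it with the result of Step 3 by Lemma 7.

The two recursive calls have total size at most $(1-c)N$ for a constant $c>0$. All other work takes $O(N)$ time, so the total time is $O(N)$. Reading off the diagram as in Section 4, with the unperturbed functions, proves Theorem 2. ∎
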